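\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of Ito's genus bound for the Dehornoy floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito bounded the Dehornoy floor of a braid in terms of the Euler characteristic of its closure. We give a short proof of this bound. It uses a Seifert surface in general position and the action of the braid group on the line, and it needs neither a normal form for braid foliations nor an analysis of braid words.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq 2$, and write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$. A braid is {\it $\sigma$-positive} if, for some $i$, it is given by a word in $\sigma_i,\sigma_{i+1}^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ in which $\sigma_i$ occurs. Declaring $\alpha<_D\beta$ when $\alpha^{-1}\beta$ is $\sigma$-positive gives a total ordering of $B_n$, the {\it Dehornoy ordering} \cite{d}. The size of a braid is measured against the powers of the full twist $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$, which is central.

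\begin{defn}
The {\it Dehornoy floor} $[\beta]_D$ is the least integer $m\geq0$ such that $\Delta^{-2m-2}<_D\beta<_D\Delta^{2m+2}$.
\end{defn}

A {\it Seifert surface} of the closed braid $\widehat\beta$ is a compact oriented surface in $S^3$, without closed components, whose oriented boundary is $\widehat\beta$. As in \cite[Section 2.2]{i}, we let $\chi(\widehat\beta)$ be the largest Euler characteristic of a connected Seifert surface. Remark \ref{rem:disconnected} covers the convention that allows disconnected ones. Our aim is a simple proof of the main theorem of \cite{i}.

\begin{thm}[Ito]
\label{thm:main}
Every $\beta\in B_n$ satisfies
\[ [\beta]_D<\frac32-\frac{2\chi(\widehat\beta)}{n+2}. \]
\end{thm}

The argument leads directly to a stronger inequality.

\begin{thm}
\label{thm:strong}
If $\beta\in B_n$ and $F$ is any Seifert surface of $\widehat\beta$, then
\[ [\beta]_D\leq 1-\frac{\chi(F)}{n}. \]
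\end{thm}

\begin{cor}
\label{cor:genus}
If the closure of $\beta\in B_n$ is a knot of genus $g$, then
\[ [\beta]_D\leq 1+\frac{2g-1}{n}<\frac32+\frac{4g-2}{n+2}. \]
\end{cor}

The proof in \cite{i} puts an incompressible surface into the normal form of braid foliation theory \cite{bf}. It then finds a vertex of small valence, reads a braid word from the surrounding tiles, and shortens that word case by case.

The closest earlier work is that of Ito and Kawamuro \cite{ik}. They obtain the bound $1-\chi(F)/n$, when $\chi(F)\leq0$, for the fractional Dehn twist coefficient \cite[Theorem 7.12]{ik}. So Theorem \ref{thm:strong} is essentially theirs, and our contribution is the proof. Their argument needs the existence of essential open book foliations \cite[Theorem 3.2]{ik}, for which all local extrema are removed by an induction of Roussarie--Thurston type. It also needs estimates of the twist coefficient in terms of signed singularities \cite[Section 5]{ik}. We take from them the idea of following, in the universal cover of a page, the arcs that issue from all the points where $F$ meets the axis. The principle that slicing a surface by fibers gives a sequence of successively disjoint curves or arcs, of length bounded by the Euler characteristic, is familiar from bounds on translation distance \cite{bs,st}.

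Two observations shorten the proof. First, the number of times the arcs change can be bounded with local extrema and closed curves left in place (Lemma \ref{lem:count}). Thus $F$ needs no normal form, and need not even be incompressible. Second, the ends of the lifted arcs before and after a change interlace (Lemma \ref{lem:shift}). This one inequality replaces all discussion of tiles, signs and valences. Apart from elementary differential topology, the only tool is the classical action of $B_n$ on the line.

\section{Preliminaries}

This section sets up the action on the line and the position of the surface. Both lemmas in it are standard in substance (compare \cite{ma,sw} and \cite[Lemma 1.2]{bf}), and we include their proofs.

\subsection{The Dehornoy floor and the action on the line}

Regard $B_n$ as the mapping class group, relative to the boundary, of a disc $D$ with a set $P$ of $n$ punctures in a row. Give $D\setminus P$ a hyperbolic metric with geodesic boundary and with cusps at $P$. We use the following construction of Nielsen and Thurston; see \cite[Section 2]{sw}. The universal cover of $D\setminus P$, together with its limit points at infinity, is a closed disc $U$. Fix a line $\ell\subset\partial U$ covering $\partial D$. A homeomorphism representing a braid has a unique lift fixing $\ell$ pointwise. This lift extends to $U$, and its restriction to $\partial U$ depends only on the braid. Hence $B_n$ acts by order-preserving homeomorphisms on the open interval $J=\partial U\setminus\overline{\ell}$.

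Let $T$ generate the group of deck transformations preserving $\ell$. It is a hyperbolic translation along $\ell$, so it moves the points of $\ell$ and of $J$ towards the same end. Identify each of $\ell$ and $J$ with $\R$ so that $T(x)=x+1$. The lifts above commute with $T$, so $\beta(x+1)=\beta(x)+1$ for all $\beta\in B_n$ and $x\in J$.

An {\it arc} is an embedded path in $D$ that meets $\partial D\cup P$ exactly in its endpoints. Homotopies of arcs fix the endpoints and otherwise avoid $P$. An arc is {\it essential} unless it cuts off from $D$ a disc without punctures. Suppose that an essential arc $\gamma$ starts on $\partial D$, at the image of $s\in\ell$. Then its lift from $s$ ends at a point $e(s,\gamma)\in J$. This point depends only on $s$ and the homotopy class of $\gamma$, and
\begin{equation}
\label{eq:equiv}
e(s+1,\gamma)=e(s,\gamma)+1,\qquad e(s,\beta(\gamma))=\beta(e(s,\gamma)).
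\end{equation}
Two paths in the disc $U$ whose endpoints alternate on $\partial U$ must meet. Therefore
\begin{equation}
\label{eq:order}
e(s,\gamma)\leq e(s',\gamma')\quad\text{if $s<s'$ and $\gamma,\gamma'$ have disjoint interiors.}
\end{equation}

Let $p\in J$ be the end of a lift, starting on $\ell$, of the straight arc from $\partial D$ to the first puncture. The generators $\sigma_2,\dots,\sigma_{n-1}$ fix this arc, so they fix $p$. Replacing $T$ by $T^{-1}$ if necessary, which reverses both lines, we assume that $\sigma_1(p)\geq p$.

\begin{lem}
\label{lem:floor}
If $m=[\beta]_D$, then $f(p)\geq p+m$ for $f=\beta$ or for $f=\beta^{-1}$.
\end{lem}

\begin{proof}
Since braids preserve the order of $J$, we have $\alpha(p)\geq p$ whenever $\alpha$ is given by a word without $\sigma_1^{-1}$.

The full twist is a Dehn twist in a collar of $\partial D$, so its lift agrees with $T^{\pm1}$ outside the preimage of the collar. Hence $\Delta^2$ acts on the limit points in $J$, among them $p$, by $x\mapsto x\pm1$. The sign is $+$, because $\Delta^2$ is a positive word.

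By the definition of $m$, either $\beta\geq_D\Delta^{2m}$ or $\beta\leq_D\Delta^{-2m}$. So one of $\beta^{\pm1}$ has the form $f=\alpha\Delta^{2m}$ with $\alpha$ trivial or $\sigma$-positive. Then $f(p)=\alpha(p)+m\geq p+m$.
\end{proof}

\subsection{Slices of a Seifert surface}
\label{sec:slices}

Let $F$ be a Seifert surface of $L=\widehat\beta$, and let $A$ be the braid axis. Isotope $F$, keeping $L$ fixed, so that it is transverse to $A$ and the number $V=|F\cap A|$ is as small as possible. Since $L$ links $A$ exactly $n$ times, $V\geq n$.

We may assume that $F$ meets a thin open tube around $A$ in $V$ meridian discs. Removing the tube leaves a solid torus $W$ and a surface $S=F\cap W$ with $\chi(S)=\chi(F)-V$. Representing $\beta$ by a diffeomorphism, write
\[ W=(D\times\R)\,/\,(z,t)\sim(\beta(z),t+1). \]
Here $L$ is the image of $P\times\R$, and the rest of $\partial S$ is the image of $X\times\R$ for a set $X\subset\partial D$ of $V$ points. (Other conventions for this identification mirror or reverse $L$, which does not affect the theorems.) The {\it slices}
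\[ C_t=\{z\in D : (z,t)\in S\} \]
satisfy $C_{t+1}=\beta(C_t)$.

The function $t\colon S\to\R/\Z$ has no critical point on $\partial S$. After a small perturbation of the interior of $S$, it is a Morse function with distinct nonzero critical values. Local maxima and minima are allowed. For a regular value $t$, the slice $C_t$ is a disjoint union of circles and arcs, with boundary $P\cup X$.

\begin{lem}
\label{lem:essential}
Every arc of a regular slice is essential.
\end{lem}

\begin{proof}
An inessential arc, extended across the tube, gives an arc $b\subset F$ which together with a subarc $a\subset A$ bounds a disc $E$ in a page, with $E\cap L=\emptyset$. Slide $a$ across $E$ and slightly beyond $b$. This is an isotopy of $A$ in $S^3\setminus L$. Whatever $F\cap E$ may be, the final position of $a$ is a parallel copy of $b$ that misses $F$. So the new curve meets $F$ in at most $V-2$ points. Extend the isotopy to $S^3$, fixing $L$, and apply its inverse to $F$. This contradicts the minimality of $V$.
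\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first show that the arcs of $C_t$ change at most $V-\chi(F)$ times as $t$ runs from $0$ to $1$. We then show that each change accounts for at most $1/V$ of a full twist.

Choose regular values $0=t_0<t_1<\dots<t_N=1$ so that each {\it slab} $D\times[t_{j-1},t_j]$ contains at most one critical point. Call the slab {\it trivial} if every arc of $C_{t_{j-1}}$ is homotopic to an arc of $C_{t_j}$. Let $h$ be the number of nontrivial slabs.

\begin{lem}
\label{lem:count}
$h\leq V-\chi(F)$.
\end{lem}

\begin{proof}
Cut $S$ along all the arcs at the levels $t_1,\dots,t_N$, but not along the circles. Each boundary component of the resulting surface is a polygon lying in a single slab. It runs along an arc in the bottom of the slab, up $\partial S$, along an arc in the top, down $\partial S$, and so on. Suppose that a component $Q$ of the cut surface is bounded by $b(Q)$ polygons containing $2k(Q)$ arcs in all. Then $k(Q)\geq b(Q)\geq1$. Since each arc that we cut appears twice,
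\[ V-\chi(F)=-\chi(S)=\sum_Q\bigl(k(Q)-\chi(Q)\bigr). \]
Call $Q$ a {\it rectangle} if it is a disc with $k(Q)=1$. A rectangle contributes $0$ to the sum. Any other disc contributes at least $1=b(Q)$. A component that is not a disc has $\chi(Q)\leq0$, so it too contributes at least $b(Q)$. Hence at most $V-\chi(F)$ polygons fail to bound rectangles.

It remains to see that a slab is trivial if all its polygons bound rectangles. Lift such a rectangle to $D\times\R$ with its boundary in the slab; its interior may leave the slab. The lift meets $P\times\R$ only along sides that come from $\partial S$, and each of these sides projects to a point of $D$. So the projection of the rectangle to $D$ is a homotopy from its bottom arc to its top arc.
\end{proof}

The next lemma is the main step.

\begin{lem}
\label{lem:shift}
There are points $x_i\in J$, $i\in\Z$, such that for all $i$
\[ x_{i+V}=x_i+1,\qquad \beta(x_i)\leq x_{i+h},\qquad \beta^{-1}(x_i)\leq x_{i+h}. \]
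\end{lem}

\begin{proof}
List the points of $\ell$ over $X$ in increasing order as $s_i$, $i\in\Z$, so that $s_{i+V}=s_i+1$. Let $\gamma_i^j$ be the arc of $C_{t_j}$ starting at the image of $s_i$. By Lemma \ref{lem:essential} we can define $x_i^j=e(s_i,\gamma_i^j)$, and we put $x_i=x_i^0$. From \eqref{eq:equiv} and $C_1=\beta(C_0)$ we get $x_{i+V}=x_i+1$ and $x_i^N=\beta(x_i)$.

If the $j$th slab is trivial, then $x_i^j=x_i^{j-1}$ for all $i$.

If it is nontrivial, it contains a saddle, because a local extremum only creates or deletes a circle. In suitable local coordinates $(u,w)$ on $D$, the surface near the saddle is the graph $t=c+u^2-w^2$. For small $\varepsilon>0$, the slice $C_{c+\varepsilon}$ is obtained from $C_{c-\varepsilon}$, up to isotopy, by band surgery along the segment $u=0$, $w^2\leq\varepsilon$. At level $c-\varepsilon$ this segment lies below the graph, so both of its ends reach $F$ from the same side. As $F$ is two-sided, we can push all of $C_{c-\varepsilon}$ slightly to that side, keeping its endpoints fixed, and do the surgery on the pushed copy. The result is a copy of $C_{c+\varepsilon}$ that meets $C_{c-\varepsilon}$ only in its endpoints. Thus, up to homotopy, the top arcs of the slab have interiors disjoint from the bottom arcs. Since $s_i<s_{i+1}$, inequality \eqref{eq:order} gives
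\[ x_i^{j}\leq x_{i+1}^{j-1}\quad\text{and}\quad x_i^{j-1}\leq x_{i+1}^{j}\qquad\text{for all } i. \]

Passing through all the slabs, we obtain $x_i^N\leq x_{i+h}^0$ and $x_i^0\leq x_{i+h}^N$. These say that $\beta(x_i)\leq x_{i+h}$ and $\beta^{-1}(x_i)\leq x_{i+h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $m=[\beta]_D$. We must show that $n(m-1)\leq-\chi(F)$. For $m=0$ this holds because $F$ has at most $n$ components, each with nonempty boundary.

Let $m\geq1$. Take $f=\beta^{\pm1}$ as in Lemma \ref{lem:floor} and the points $x_i$ of Lemma \ref{lem:shift}. Since $x_{i+V}=x_i+1$, we can choose $i$ with $p\leq x_i<p+1$. The map $f$ is increasing and commutes with $x\mapsto x+1$, so applying it $V$ times gives
\[ p+Vm\leq f^V(p)\leq f^V(x_i)\leq x_{i+Vh}=x_i+h<p+h+1. \]
As $Vm$ and $h$ are integers, $Vm\leq h$. Lemma \ref{lem:count} and $V\geq n$ now yield
\[ n(m-1)\leq V(m-1)\leq h-V\leq-\chi(F). \qedhere \]
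\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:genus}]
Put $\chi=\chi(\widehat\beta)$, so that $\chi\leq1$. Since $0\leq\frac{n-2}{n(n+2)}<\frac12$, Theorem \ref{thm:strong} gives
\[ [\beta]_D\leq1-\frac{\chi}{n}=1+\frac{n-2}{n(n+2)}\,\chi-\frac{2\chi}{n+2}<\frac32-\frac{2\chi}{n+2}. \]
For a knot of genus $g$, substitute $\chi=1-2g$.
\end{proof}

We end with two comments on the scope of the result.

\begin{rem}
\label{rem:disconnected}
Suppose that disconnected surfaces are allowed in the definition of $\chi(\widehat\beta)$. If $[\beta]_D\geq1$, then Theorem \ref{thm:strong} forces $\chi\leq0$, and the last proof applies unchanged. If $[\beta]_D=0$, the inequality of Theorem \ref{thm:main} says only that its right side is positive. This fails for the trivial braid on six strands, which bounds six discs. So under this convention the inequality holds exactly when its right side is positive.
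\end{rem}

\begin{rem}
Ito notes in \cite{i} that his bound extends to orderings of Thurston type, which compare braids by the images of a point $x\in J$ with free orbit \cite{sw}. The proof above covers these as well, because the ordering enters only through Lemma \ref{lem:floor}. Replace $p$ by $x$ if $x$ is a limit point, and otherwise by an end of the boundary geodesic containing $x$. Braids permute these geodesics, so $\alpha(x)\geq x$ implies $\alpha(p)\geq p$, and the last paragraph of the proof of Lemma \ref{lem:floor} goes through.
\end{rem}

\end{document}
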